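\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\title{Circles in Morse boundaries without one-ended stable subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
If the Morse boundary of a group is not totally disconnected, must the group contain a one-ended stable subgroup? We show that the answer is negative, even for right-angled Coxeter groups. Our example has $28$ generators, its Morse boundary contains a circle, and all its stable subgroups are virtually free. We also construct two quasi-isometric cocompactly cubulated groups such that all the stable subgroups of the first are free, whereas the second contains a stable surface subgroup. Thus, no quasi-isometry invariant characterises the existence of one-ended stable subgroups.
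\end{abstract}

\tableofcontents

\section{Introduction}

There are two standard ways of isolating the hyperbolic part of a finitely generated group. The first is geometric. The \emph{Morse boundary}, defined by Charney and Sultan for CAT(0) spaces \cite{CS} and by Cordes in general \cite{Cordes}, collects the rays which satisfy the Morse lemma, and it is a quasi-isometry invariant. The second is algebraic. The \emph{stable subgroups} of Durham and Taylor \cite{DT} generalise both quasiconvex subgroups of hyperbolic groups and convex cocompact subgroups of mapping class groups.

A stable subgroup is hyperbolic, and its Gromov boundary embeds into the Morse boundary of the ambient group. So a one-ended stable subgroup prevents the Morse boundary from being totally disconnected. This article is concerned with the converse.

\begin{question}\label{q:main}
Let $G$ be a finitely presented group whose Morse boundary is not totally disconnected. Does $G$ contain a one-ended stable subgroup? What if $G$ is a right-angled Coxeter group?
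\end{question}

A finiteness assumption is natural here, since infinitely presented torsion groups may have Morse rays \cite{Fink}. The answer is positive in several classical situations. For hyperbolic groups, it follows from accessibility. In right-angled Artin groups, stable subgroups are free \cite{KMT}, and accordingly the Morse boundary is totally disconnected \cite{CCS}. Fundamental groups of cusped hyperbolic $3$-manifolds contain closed quasi-Fuchsian surface subgroups \cite{MZ,BC}, which are stable. Elsewhere, stable planes have proved much easier to construct than stable subgroups. See \cite{MS} for relatively hyperbolic groups, and compare the hyperbolic spaces found by Leininger and Schleimer in Teichm\"uller spaces \cite{LS} with the question of Farb and Mosher whether convex cocompact subgroups are always virtually free \cite{FM}. In the positive direction, Karrer, Miraftab and Zbinden \cite{KMZ} give a condition under which the non-trivial components of the Morse boundary come from subgroups, which need not be stable.

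The case of right-angled Coxeter groups has received particular attention. Behrstock \cite{Behrstock} used a stable surface subgroup to find a circle in the Morse boundary of such a group with quadratic divergence. Tran \cite{Tran} then conjectured that, whenever the Morse boundary is not totally disconnected, some induced cycle of length at least five in the defining graph generates a stable subgroup. Graeber, Karrer, Lazarovich and Stark \cite{GKLS} disproved this conjecture, so the subgroup cannot always be read off the graph in this way. Further results on the connectivity of these boundaries can be found in \cite{Karrer,CL}. Question~\ref{q:main} asks whether Tran's conjecture becomes true once arbitrary one-ended stable subgroups are allowed. To our knowledge, it has remained open, both for right-angled Coxeter groups and for finitely presented groups. Our first main theorem answers it.

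\begin{thm}\label{thm:A}
There exists a right-angled Coxeter group $W$, defined by a bipartite graph with $28$ vertices, such that:
\begin{itemize}
	\item[(i)] the Davis complex of $W$ contains a convex and stable subcomplex quasi-isometric to $\mathbb{H}^2$, so that the Morse boundary of $W$ contains an embedded circle;
	\item[(ii)] every finitely generated subgroup of $W$ whose infinite-order elements are all Morse is virtually free. In particular, every stable subgroup of $W$ is virtually free.
\end{itemize}
\end{thm}

As a consequence, the stable asymptotic dimension of Cordes and Hume \cite{CH} need not be realised by a subgroup: it is at least two for $W$, whereas the stable subgroups of $W$ have asymptotic dimension at most one.

One may still hope that an invariant finer than the topology of the Morse boundary detects one-ended stable subgroups. Our second main theorem excludes this.

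\begin{thm}\label{thm:B}
There exist two quasi-isometric groups $G_1$ and $G_2$ such that every stable subgroup of $G_1$ is free, and such that $G_2$ contains a stable subgroup isomorphic to the fundamental group of a closed surface of genus four. Both are fundamental groups of compact nonpositively curved cube complexes, and both are hyperbolic relative to a subgroup $F_9 \times \mathbb{Z}$.
\end{thm}

Both constructions rest on an elementary observation. If the edges of a finite graph of minimal degree at least four are coloured red and blue, then there is a monochromatic cycle. On the other hand, the infinite $4$-regular tree has a colouring whose monochromatic components are stars. We arrange that monochromatic lines lie in flats. A one-ended subgroup then produces a finite graph, hence an element which is not Morse, while a non-periodic plane may follow the colouring of the tree.

The use of non-amenability to rule out periodic configurations goes back to the aperiodic tilings of Block and Weinberger \cite{BW}; see also Piantadosi's subshifts on free groups \cite{Piantadosi}. To show that our plane is Morse, we bound projections by counting hyperplanes, as in \cite{CS,GenContracting,GenCriteria}. The quasi-isometry of Theorem~\ref{thm:B} exploits the flexibility of surfaces with boundary, an idea due to Behrstock and Neumann \cite{BN} and refined by Cashen and Martin \cite{CM}. Our groups are not hyperbolic, and we make no claim about Gromov's surface subgroup question.

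Section~\ref{section:prelim} gathers definitions and two general lemmas. In Section~\ref{section:subgroups}, we define $W$ and prove the second half of Theorem~\ref{thm:A}. The first half is proved in Section~\ref{section:plane}, and Theorem~\ref{thm:B} in Section~\ref{section:QI}.

\section{Preliminaries}\label{section:prelim}

\paragraph{Stability.}
A subset $A$ of a geodesic metric space is \emph{Morse} if there is a function $\mu$ such that every $(\lambda,\epsilon)$-quasigeodesic with endpoints in $A$ stays within distance $\mu(\lambda,\epsilon)$ of $A$. It is \emph{stable} if it is quasiconvex and the geodesics between its points are Morse for a common function $\mu$. A finitely generated subgroup of a finitely generated group is \emph{stable} if it is undistorted and is a stable subset of a Cayley graph. An infinite-order element is \emph{Morse} if it generates a stable subgroup.

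We use the following standard facts, for which we refer to \cite{DT,Cordes,CH}. The infinite-order elements of a stable subgroup are Morse, and a Morse element does not belong to any subgroup isomorphic to $\mathbb{Z}^2$. Quasi-isometries preserve stable subsets and induce homeomorphisms between Morse boundaries. The Gromov boundary of a convex stable subspace of a proper space embeds topologically into the Morse boundary.

Notice also that a convex subspace $A$ which is Morse and hyperbolic is stable. Indeed, a quasigeodesic with endpoints in $A$ is uniformly close to a quasigeodesic of $A$, to which the Morse lemma applies.

\paragraph{Projections in cube complexes.}
We endow the vertex set of a CAT(0) cube complex $X$ with the combinatorial metric, so that $d(x,y)$ is the number of hyperplanes separating $x$ and $y$. Halfspaces are convex, and so is the carrier $N(J)$ of a hyperplane $J$. Two disjoint convex subcomplexes are separated by a hyperplane. If $A$ is a convex subcomplex, then every vertex $x$ has a unique nearest vertex $p_A(x)$ in $A$, and:
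\begin{itemize}
	\item for every vertex $a \in A$, some geodesic from $x$ to $a$ passes through $p_A(x)$;
	\item the hyperplanes separating $x$ from $p_A(x)$ are those separating $x$ from $A$;
	\item a hyperplane separates $p_A(x)$ from $p_A(y)$ if and only if it crosses $A$ and separates $x$ from $y$.
\end{itemize}
See for instance \cite[Section 2]{GenContracting}. The next lemma is a simple instance of the criteria for contraction found in \cite{GenContracting}. Its proof uses the count by which well-separated hyperplanes are characterised in \cite[Section 2]{GenCriteria}.

\begin{lemma}\label{lem:contracting}
Let $A$ be a convex subcomplex of a CAT(0) cube complex, and let $L \geq 0$. Suppose that $N(J) \cap A$ is empty or has diameter at most $L$ for every hyperplane $J$ which does not cross $A$. Then
$$d(x,y)<d(x,A) \ \Rightarrow \ d(p_A(x),p_A(y)) \leq L$$
for all vertices $x,y$. Consequently, $A$ is Morse.
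\end{lemma}

\begin{proof}
If $d(x,y)<d(x,A)$, some hyperplane separates $\{x,y\}$ from $A$. Among the finitely many such hyperplanes, choose $J$ so that the halfspace containing $x$ and $y$ is maximal for inclusion. Then $N(J)$ intersects $A$, since a hyperplane separating $N(J)$ from $A$ would contradict maximality. It follows that $p_A$ sends $N(J)$ into $N(J) \cap A$: the projection of $z \in N(J)$ lies on a geodesic from $z$ to a vertex of $N(J) \cap A$, and $N(J)$ is convex.

\medskip \noindent
Let $x',y'$ be the projections of $x,y$ onto $N(J)$, and let $K$ be a hyperplane separating $p_A(x)$ from $p_A(y)$. Then $K$ crosses $A$ and separates $x$ from $y$, so it meets both halfspaces of $J$ and crosses $N(J)$. Hence $K$ separates $x'$ from $y'$, and therefore $p_A(x')$ from $p_A(y')$. We conclude that
$$d(p_A(x),p_A(y)) \leq d(p_A(x'),p_A(y')) \leq L.$$
Finally, a subset whose nearest-point projection has this contraction property is Morse \cite[Theorem 1.4]{ACGH}.
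\end{proof}

\paragraph{Free edges.}
Let $Z$ be a locally finite $2$-complex whose $2$-cells are embedded triangles or squares. If $Y \subset Z$ is a union of $2$-cells, an edge is \emph{free} in $Y$ if it belongs to exactly one of them.

\begin{lemma}\label{lem:free}
Suppose that $Z$ is connected, that $\pi_1(Z)$ is finitely generated, and that every non-empty finite union of $2$-cells of $Z$ has a free edge. Then $\pi_1(Z)$ is free.
\end{lemma}

\begin{proof}
Every finite subcomplex of $Z$ collapses onto a graph. Exhaust $Z$ by finite connected subcomplexes $Y_0 \subset Y_1 \subset \cdots$ such that $\pi_1(Y_0)$ surjects onto $\pi_1(Z)$. The image $H_n$ of $\pi_1(Y_0)$ in the free group $\pi_1(Y_n)$ is free of finite rank, and $\pi_1(Z)$ is the direct limit of the epimorphisms $H_n \to H_{n+1}$. The ranks are eventually constant. Since free groups of finite rank are Hopfian, these epimorphisms are eventually isomorphisms.
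\end{proof}

\section{Subgroups consisting of Morse elements}\label{section:subgroups}

\noindent
Given a finite simplicial graph $\Gamma$, the right-angled Coxeter group $W_\Gamma$ is generated by the vertices of $\Gamma$, subject to the relations that they are involutions and that adjacent vertices commute. When $\Gamma$ has no triangle, its \emph{Davis complex} is the CAT(0) square complex obtained from the Cayley graph (with single edges for the involutions) by filling in the commutation squares. The labels of the edges identify the link of every vertex with $\Gamma$. The edges dual to a hyperplane $J$ share a label $s$. Every vertex of $N(J)$ is incident to one of them, and the other edges of $N(J)$ are labelled by neighbours of $s$.

\begin{definition}
Let $\Gamma$ be the graph with the following vertices, where $i,j \in \mathbb{Z}/4$:
\begin{itemize}
	\item eight \emph{hubs} $u_i$ and $v_j$;
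	\item sixteen \emph{coloured vertices} $e_{ij}$, where $e_{ij}$ is \emph{red} if $j-i \in \{0,1\}$ and \emph{blue} if $j-i \in \{2,3\}$;
	\item four \emph{poles} $\rho_1,\rho_2,\beta_1,\beta_2$.
\end{itemize}
The vertex $e_{ij}$ is adjacent to $u_i$ and $v_j$. In addition, it is adjacent to $\rho_1,\rho_2$ if it is red, and to $\beta_1,\beta_2$ if it is blue. There are no other edges. We set $W=W_\Gamma$ and we denote by $X$ its Davis complex.
\end{definition}

\noindent
Thus $\Gamma$ is bipartite, and removing the poles leaves the barycentric subdivision of the complete bipartite graph $K_{4,4}$. An edge of $X$ is called red or blue if its label is. This section is devoted to the following statement.

\begin{prop}\label{prop:free}
Let $H \leq W$ be a finitely generated subgroup whose infinite-order elements are all Morse in $W$. Then $H$ is virtually free.
\end{prop}

\begin{proof}
The commutator subgroup $[W,W]$ is torsion-free and has finite index, so we may assume that $H \leq [W,W]$. Then $H$ acts freely on $X$. The quotient $Z=H \backslash X$ is a square complex with labelled edges, whose links are again identified with $\Gamma$. Its squares are embedded, because the four vertices of a square of $X$ have distinct images in $W/[W,W]$.

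\medskip \noindent
We claim that the red edges of $Z$ form a forest. The red vertices of $\Gamma$ generate a free product $W_{\mathrm{red}}$ of groups of order two. A red cycle of $Z$ would read a non-empty reduced word of $W_{\mathrm{red}}$, so a non-trivial element of $H$ would be conjugate to some $g \in W_{\mathrm{red}}$. But $g$ has infinite order, so $\langle g, \rho_1\rho_2 \rangle \simeq \mathbb{Z}^2$ and $g$ is not Morse. This proves the claim. In the same way, the blue edges form a forest.

\medskip \noindent
By Lemma~\ref{lem:free}, it suffices to rule out a non-empty finite union of squares $Y \subset Z$ without free edges. Suppose that such a $Y$ exists.

\medskip \noindent
First, no edge of $Y$ is labelled by a pole. Assume for instance that the set $V$ of the vertices incident to a $\rho_1$-edge of $Y$ is non-empty. For $y \in V$, the $\rho_1$-edge at $y$ lies in two distinct squares of $Y$. All the neighbours of $\rho_1$ are red, so these squares provide two distinct red edges from $y$ to vertices of $V$. As $V$ is finite, we obtain a red cycle, which is impossible.

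\medskip \noindent
Consequently, the link in $Y$ of a vertex of $Y$ is a non-empty subgraph of the subdivided $K_{4,4}$, with all degrees at least two. It contains a cycle, hence at least four coloured vertices. If $Y$ has $n$ vertices, it therefore has at least $2n$ coloured edges. But two forests on $n$ vertices have at most $2(n-1)$ edges in total, a contradiction.
\end{proof}

\section{A stable hyperbolic plane}\label{section:plane}

\noindent
We now turn to the geometric half of Theorem~\ref{thm:A}.

\begin{prop}\label{prop:plane}
The complex $X$ contains a convex Morse subcomplex $\Pi$ isomorphic to the tiling of the plane by squares with eight squares around each vertex.
\end{prop}

\noindent
Two hubs $u_i,u_{i'}$, two hubs $v_j,v_{j'}$ and the four coloured vertices between them span an induced cycle of length eight in $\Gamma$. We call such a cycle an \emph{octagon}. By definition, it satisfies the following property:
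\begin{equation}\label{eq:octagon}
\text{an octagon contains $e_{ij}$ if and only if it contains both $u_i$ and $v_j$.}
\end{equation}

\begin{lemma}\label{lem:octagon}
Every coloured vertex $e$ belongs to an octagon $O(e)$ which contains no other vertex of the same colour as $e$.
\end{lemma}

\begin{proof}
Write $e=e_{ij}$ and $d=j-i$. Set $\epsilon=1$ if $d$ is odd and $\epsilon=-1$ if $d$ is even, and take the octagon with hubs $u_i,u_{i-\epsilon},v_j,v_{j+\epsilon}$. For its three other coloured vertices, the difference of the indices is $d+\epsilon$ or $d+2\epsilon$. If $d \in \{0,1\}$ these values are $2$ and $3$, and if $d \in \{2,3\}$ they are $0$ and $1$.
\end{proof}

\begin{lemma}\label{lem:plane}
There exists a convex subcomplex $\Pi \subset X$, isomorphic to the tiling with eight squares around each vertex, such that:
\begin{itemize}
	\item[(i)] the link in $\Pi$ of every vertex is an octagon;
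	\item[(ii)] every connected monochromatic subgraph of $\Pi$ has diameter at most two.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Omega$ be a cycle with consecutive vertices $p_1,q_1,\ldots,p_4,q_4$, the indices being taken modulo four. Our tiling is the Davis complex $\Xi$ of $W_\Omega$. We refer to the labels of its edges and hyperplanes as their \emph{types}. The hyperplanes of types $q_1,\ldots,q_4$ are pairwise disjoint. They cut $\Xi$ into \emph{regions}, whose vertex sets are the cosets of $\langle p_1,\ldots,p_4 \rangle$ and whose adjacency graph is a tree. Choose a root in this tree.

\medskip \noindent
We assign to every region $R$ an isomorphism $\lambda_R$ from $\Omega$ onto an octagon, sending $p_1,\ldots,p_4$ to hubs. For the root, the choice is arbitrary. Suppose that $\lambda_R$ is defined, and that $R'$ is a child of $R$, separated from it by a hyperplane of type $q_k$. Set $e=\lambda_R(q_k)$, and let $\lambda_{R'}$ be the isomorphism $\Omega \to O(e)$ which agrees with $\lambda_R$ on $p_k,q_k,p_{k+1}$. It exists because the neighbours of $e$ in any octagon containing $e$ are its two hubs.

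\medskip \noindent
Label an edge of type $s$ with an endpoint in $R$ by $\lambda_R(s)$. The agreement between adjacent regions shows that this does not depend on the endpoint, and that opposite sides of a square have the same label. Adjacent sides have adjacent labels, so every square reads a relation of $W$. Since $\Xi$ is simply connected, we obtain a label-preserving cubical map $\Xi \to X$. On the link of a vertex of $R$ it induces $\lambda_R$, which is an isomorphism onto an induced subgraph of $\Gamma$. So our map is a local isometry between CAT(0) cube complexes, and hence an embedding with convex image \cite[Proposition II.4.14]{BH}. Let $\Pi$ be this image. Assertion (i) is clear.

\medskip \noindent
A coloured edge of $\Pi$, labelled by $e$ say, joins a region to one of its children. The link of its endpoint in the child is $O(e)$, so no other edge of $\Pi$ at this endpoint has the same colour. A connected graph in which every edge has an endpoint of degree one is a star, whence (ii).
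\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plane}.]
We verify that $\Pi$ satisfies the hypothesis of Lemma~\ref{lem:contracting} with $L=2$. Let $J$ be a hyperplane, labelled by $s$, which does not cross $\Pi$, and suppose that $I=N(J) \cap \Pi$ is non-empty. The subcomplex $I$ is convex, and its edges are labelled by neighbours of $s$. For a vertex $y \in I$, let $O_y$ denote its link in $\Pi$. The $s$-edge at $y$ is dual to $J$, so $s \notin O_y$. There are three cases.
\begin{itemize}
	\item If $s$ is a pole, then all the edges of $I$ have the same colour. So $I$ has diameter at most two.
	\item If $s$ is a hub, then $O_y$ contains no neighbour of $s$ by (\ref{eq:octagon}). So $I$ is a single vertex.
	\item If $s=e_{ij}$, then $O_y$ contains at most one of $u_i,v_j$ by (\ref{eq:octagon}), and it contains no pole. So every vertex of $I$ has degree at most one, and $I$ has diameter at most one.
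\end{itemize}
Therefore $\Pi$ is Morse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}.]
The group $W_\Omega$ is generated by the reflections in the sides of a right-angled octagon of $\mathbb{H}^2$, so $\Pi$ is quasi-isometric to $\mathbb{H}^2$. Being convex, Morse and hyperbolic, $\Pi$ is stable, and its boundary circle embeds into the Morse boundary of $W$. The second assertion is Proposition~\ref{prop:free}.
\end{proof}

\begin{question}
Does a finitely presented group contain a one-ended stable subgroup if its Morse boundary is non-empty and connected? What if its Morse boundary contains a $2$-sphere?
\end{question}

\section{Stable surface subgroups and quasi-isometries}\label{section:QI}

\noindent
The groups of Theorem~\ref{thm:B} are obtained by attaching surfaces to the same $2$-complex in two different ways.

\medskip \noindent
Let $R$ be an oriented disc with four symmetrically placed holes. Its outer boundary is denoted by $D$, and its inner boundaries by $C_1,\ldots,C_4$. Let $\sigma$ be the rotation of order four, which permutes the $C_j$ cyclically. We give $R$ a $\sigma$-invariant hyperbolic metric with geodesic boundary, such that each $C_j$ has length $6$ and $D$ has length $24$. (Lift a metric from the quotient, an annulus with one cone point.) Fix a $\sigma$-invariant embedded \emph{star}, whose four legs run in the interior of $R$ from the centre to points $x_j \in C_j$. We \emph{mark} the points $x_j$, as well as one $\sigma$-orbit in $D$.

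\medskip \noindent
Let $P$ be the union of four copies $R_1,\ldots,R_4$ of $R$, glued by the identity along $C_1,\ldots,C_4$. We write $D_t$ for the outer boundary of $R_t$. The four stars form a graph $\Theta \simeq K_{4,4}$. Define two complexes as follows, with indices modulo four.
\begin{itemize}
	\item $K_1$ is obtained from $P$ by attaching, for each $t$, a three-holed sphere $\Sigma_t$ along $D_t,C_t,C_{t+1}$.
	\item $K_2$ is obtained from $P$ by attaching a five-holed sphere $\Sigma$ along $D_1,C_1,C_2,C_3,C_4$, a four-holed sphere along $D_2,D_3,C_1,C_2$, and a three-holed sphere along $D_4,C_3,C_4$.
\end{itemize}
The attached surfaces are oriented and hyperbolic, with geodesic boundaries of the appropriate lengths. The gluings are isometries which preserve the boundary orientations. In both complexes, each $C_j$ receives two attached surfaces and each $D_t$ receives one. Set
$$F=\pi_1(\Theta) \simeq F_9, \qquad \Lambda_i=\pi_1(K_i), \qquad G_i=\pi_1\big(K_i \cup_\Theta (\Theta \times \mathbb{S}^1)\big).$$
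Theorem~\ref{thm:B} is the combination of the next four statements.

\begin{lemma}\label{lem:structure}
The group $\Lambda_i$ is hyperbolic, and $F$ is a malnormal quasiconvex subgroup. The group $G_i=\Lambda_i \ast_F (F \times \mathbb{Z})$ is hyperbolic relative to $F \times \mathbb{Z}$, and it is the fundamental group of a compact nonpositively curved cube complex.
\end{lemma}

\begin{proof}
The complex $K_i$ consists of hyperbolic surfaces glued along geodesic boundary components. So it is locally CAT($-1$), and any union of these surfaces is locally convex. In particular, $\Lambda_i$ is hyperbolic and $\pi_1(P)$ is quasiconvex. As $P$ deformation retracts onto $\Theta \cup C_1 \cup \cdots \cup C_4$, the group $F$ is a free factor of the free group $\pi_1(P)$. Hence $F$ is quasiconvex in $\Lambda_i$.

\medskip \noindent
There is a homomorphism $\pi_1(P) \to \mathbb{Z}$ which kills $F$, sends each $C_j$ to $1$, and sends each $D_t$ to $-4$. So no non-trivial power of these curves is conjugate into $F$ in $\pi_1(P)$. Let $T_i$ be the Bass--Serre tree of the decomposition of $K_i$ into $P$ and the attached surfaces, and let $v$ be the vertex stabilised by $\pi_1(P)$. We have shown that
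\begin{equation}\label{eq:fix}
\text{every non-trivial element of $F$ has $v$ as its only fixed vertex in $T_i$.}
\end{equation}
Thus $F \cap gFg^{-1} \neq \{1\}$ implies $g \in \pi_1(P)$, and then $g \in F$ because free factors are malnormal.

\medskip \noindent
A hyperbolic group is hyperbolic relative to any malnormal quasiconvex subgroup \cite[Theorem 7.11]{Bowditch}. Amalgamating a finitely generated group along the peripheral subgroup produces a group which is hyperbolic relative to the new factor \cite[Theorem 0.1]{Dahmani}. So $G_i$ is hyperbolic relative to $F \times \mathbb{Z}$.

\medskip \noindent
Finally, $\Lambda_i$ is a hyperbolic graph of free groups with cyclic edge groups, so it is the fundamental group of a compact nonpositively curved cube complex $B$ \cite{HW}. Being quasiconvex, $F$ is represented by a local isometry $A \to B$ with $A$ compact \cite{Haglund,SW}. Gluing both ends of $A \times [0,1]$ to $B$ by this map yields a compact nonpositively curved cube complex with fundamental group $G_i$.
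\end{proof}

\begin{prop}\label{prop:G1}
A finitely generated subgroup $H \leq G_1$ which meets every conjugate of $F \times \mathbb{Z}$ trivially is free. In particular, the stable subgroups of $G_1$ are free.
\end{prop}

\begin{proof}
The second assertion follows from the first, since every element of $F \times \mathbb{Z}$ lies in a subgroup $\mathbb{Z}^2$. The action of $H$ on the Bass--Serre tree of $\Lambda_1 \ast_F (F \times \mathbb{Z})$ decomposes $H$ as a free product of a free group and of finitely generated subgroups of conjugates of $\Lambda_1$. So we may assume that $H \leq \Lambda_1$. Let $Z \to K_1$ be the corresponding cover. By hypothesis, the preimage of $\Theta$ in $Z$ is a forest.

\medskip \noindent
Triangulate $K_1$ so that $\Theta$ and the circles $C_j,D_t$ are subcomplexes. In view of Lemma~\ref{lem:free}, suppose for contradiction that $Y \subset Z$ is a non-empty finite union of triangles without free edges. Call \emph{page} the abstract surface obtained by gluing $R_t$ and $\Sigma_t$ along $D_t$ only. A page contains one star, and it has six boundary circles, each of which is identified in $K_1$ with some $C_j$.

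\medskip \noindent
An edge of $Z$ which does not lie over a circle $C_j$ belongs to exactly two triangles. Hence $Y$ is a union of finite covers of pages, glued along their boundaries. Let $n \geq 1$ be the sum of their degrees. Before gluing, these covers have $6n$ boundary points over $\{x_1,\ldots,x_4\}$. Each point of $Y$ over some $x_j$ comes from at least two of them, since otherwise an adjacent edge over $C_j$ would be free. So $Y$ has at most $3n$ such points. The $n$ lifts of stars in $Y$ therefore form a graph with $4n$ legs and at most $n+3n$ vertices. This graph contains a cycle and lies over $\Theta$, a contradiction.
\end{proof}

\begin{prop}\label{prop:G2}
The subgroup $S=\pi_1(R_1 \cup \Sigma)$ is a stable subgroup of $G_2$, isomorphic to the fundamental group of a closed surface of genus four.
\end{prop}

\begin{proof}
The surface $R_1 \cup \Sigma$ is homeomorphic to the double of a five-holed sphere, and it is locally convex in $K_2$. So $S$ is an undistorted subgroup of $\Lambda_2$. Killing the factor $\mathbb{Z}$ defines a retraction $G_2 \to \Lambda_2$, so $S$ is undistorted in $G_2$. In a relatively hyperbolic group, an undistorted subgroup which meets every conjugate of the peripheral subgroups trivially is stable \cite{ADT,Tran}. Thanks to the retraction, it only remains to show that no non-trivial $s \in S$ is conjugate into $F$ in $\Lambda_2$.

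\medskip \noindent
By (\ref{eq:fix}), such an $s$ would fix a unique vertex of $T_2$, corresponding to a copy of the universal cover $\widetilde{P}$. This vertex lies in every $S$-invariant subtree, so this copy of $\widetilde{P}$ meets the $S$-invariant plane covering $R_1 \cup \Sigma$. By convexity, the intersection is a single copy of $\widetilde{R}_1$. After conjugating in $S$, we may therefore assume that $s \in \pi_1(R_1)$ and that its fixed vertex is $v$. By (\ref{eq:fix}) again, $s$ is then conjugate into $F$ inside $\pi_1(P)$. But the retraction $P \to R_1$ which identifies the four copies of $R$ sends $\Theta$ to a tree. So it kills $F$ and fixes $s$, a contradiction.
\end{proof}

\begin{prop}\label{prop:QI}
The groups $G_1$ and $G_2$ are quasi-isometric.
\end{prop}

\noindent
The proof requires some vocabulary and two extension lemmas. Set $M=P \cup_\Theta (\Theta \times \mathbb{S}^1)$, and let $X_i$ be the universal cover of $K_i \cup_\Theta (\Theta \times \mathbb{S}^1)$. It is a tree of spaces. Its vertex spaces are copies of $\widetilde{M}$, called \emph{chambers}, and universal covers of the attached surfaces, called \emph{sheets}. A \emph{line} is a component of the preimage of some $C_j$ or $D_t$, and its \emph{kind} is $C$ or $D$ accordingly. Every line lies in one chamber. It bounds two sheets if it has kind $C$, and one if it has kind $D$. Lines are oriented, and carry marked points at intervals of length $6$. A map between two lines is \emph{admissible} if they have the same kind and if it preserves arc length, orientation and marked points.

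\begin{lemma}\label{lem:chamber}
An admissible map between two lines extends to an isometry between their chambers (for the intrinsic metrics) which induces a bijection between their lines and is admissible on each of them.
\end{lemma}

\begin{proof}
The rotation $\sigma$ and the permutations of $R_1,\ldots,R_4$ act on $M$ by isometries which preserve the kinds, the orientations and the marked points of the circles. The action is transitive on the marked points of each kind. Since an admissible map is determined by the image of one marked point, a suitable lift of one of these isometries is the required extension.
\end{proof}

\noindent
The second lemma is a version of the flexibility results of \cite{BN,CM}. We give a direct proof in our setting.

Every attached surface covers a three-holed sphere, with boundary circles $a,b,c$, in such a way that the circles of kind $D$ are exactly those above $a$. For the four-holed sphere, take the double cover with two circles above $a$. For the five-holed sphere, take the cyclic triple cover with three circles above $c$. We choose these coverings to have constant speed on the boundary. Cut the three-holed sphere into two hexagons along three \emph{arcs}, which divide each boundary circle into equal halves, and lift this decomposition.

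Each sheet is now tiled by hexagons, glued along arcs in the pattern of a trivalent tree. Each of its boundary lines has a \emph{letter} $a$, $b$ or $c$, and the three lines meeting a hexagon have distinct letters. Along a boundary line $\ell$ of a sheet, two consecutive hexagons cover a length $p(\ell)$, which is the length of the corresponding circle divided by its degree. This is an integer between $1$ and $24$.

\begin{lemma}\label{lem:sheet}
There exists $\kappa \geq 0$ with the following property. Let $U \subset X_1$ and $U' \subset X_2$ be sheets. Every admissible map from a boundary line $\ell$ of $U$ to a boundary line $\ell'$ of $U'$ extends to a bijection $f : \partial U \to \partial U'$, admissible on each line, such that $f$ and $f^{-1}$ send any two boundary points of a common hexagon to points at distance at most $\kappa$.
\end{lemma}

\begin{proof}
In this proof, \emph{bounded} means bounded independently of all the choices. After exchanging the letters $b$ and $c$ in $U'$ if necessary, $\ell$ and $\ell'$ have the same letter. We will cut both sheets into blocks in the same combinatorial way.

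\medskip \noindent
\emph{Collars.} Consider a connected union of hexagons, and an arc of its frontier joining lines with letters $x,y$. Let $z$ be the third letter. Adding the hexagon behind this arc replaces it with two arcs, and replaces the sequence of letters $xy$ with $xzy$. Adding also the hexagons behind these two arcs gives four arcs, with sequence $xyzxy$. We call these operations the \emph{single} and the \emph{triple move}.

Let $r$ be a boundary line, or a half-line, with letter $z$. Parametrise it by arc length, starting from the endpoint of an arc, and let $x$ be the letter at the other end of this arc. Let $p$ be the integer associated with the line containing $r$. The hexagons along $r$ have frontier arcs opposite to $r$, with sequence of letters $xyxy\cdots$. Group these hexagons into consecutive pairs, starting from $r(0)$. Each pair covers a length $p$ of $r$ and has sequence $xyx$. One single move turns this sequence into $xyzx$, and $p-1$ triple moves then turn it into $(xyz)^px$, with $3p$ arcs.

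Doing this for every pair, we obtain a union of hexagons which we call the \emph{collar} of $r$. It lies in a bounded neighbourhood of $r$. Its $n$th frontier arc is at bounded distance from $r(n/3)$, and the letters at the ends of this arc do not depend on $p$. Two consecutive frontier arcs are joined by a boundary segment of bounded length.

\medskip \noindent
\emph{Blocks.} The first block of $U$ is the collar of $\ell$. Behind each frontier arc $\gamma$ of a block already constructed, we define a child block. It consists of the hexagon behind $\gamma$, together with the collars of the two half-lines which continue, beyond this hexagon, the two lines at the ends of $\gamma$. We call these half-lines the \emph{spines} of the block. The spine of the first block is $\ell$.

The blocks exhaust $U$. In each block, the frontier arcs leading to its children form a bi-infinite sequence, and consecutive arcs are joined by a bounded segment of a line. We say that this line is \emph{born} in the block, along this segment. Every line other than $\ell$ is born in exactly one block. Up to a bounded segment, it is the union of two spines, which belong to two children of that block.

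\medskip \noindent
\emph{Matching.} Decompose $U'$ in the same way. We parametrise $\ell$ and $\ell'$ according to their orientations, starting from arcs which have the same letters and whose endpoints correspond, up to bounded error, under the given map. Match the first two blocks. Whenever two blocks are matched, match their spines (left with left and right with right, using the orientations of the sheets) and match the $n$th frontier arcs along corresponding spines. Matched arcs have the same letter on the left and the same letter on the right. So we can match the blocks behind them and continue. This produces a bijection between blocks, and a letter-preserving bijection $m \mapsto m'$ between the lines born in them. In particular, $m$ and $m'$ have the same kind.

For $m \neq \ell$, define $f$ on $m$ to be an admissible map onto $m'$ which sends the birth segment of $m$ within bounded distance of that of $m'$. The matching respects the orientations. So, for every spine $r$ with partner $r'$ and every $t$, the point $f(r(t))$ is at bounded distance from $r'(t)$.

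Finally, consider a hexagon of $U$. It lies at bounded distance from a point $r(t)$ on a spine of its block. Let $w \in \partial U$ be a point of this hexagon. If $w$ lies on the line of a spine of this block, then $f(w)$ is at bounded distance from $r'(t)$ by the previous paragraph. Otherwise, $w$ lies on a birth segment, next to the $n$th frontier arc along $r$ for some $n$ with $|n/3-t|$ bounded. Then $f(w)$ is at bounded distance from the $n$th frontier arc along $r'$, hence again from $r'(t)$. This proves the required bound for $f$. The construction is symmetric in $U$ and $U'$, so the bound holds for $f^{-1}$ as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:QI}.]
Let $V_i \subset X_i$ be the union of the chambers. Start with an isometry from a chamber of $X_1$ to a chamber of $X_2$, as given by Lemma~\ref{lem:chamber}. Corresponding lines have the same kind, so they bound the same number of sheets. Match these sheets, and extend the map over their boundaries by Lemma~\ref{lem:sheet}. Next, extend it over the chambers containing the new lines by Lemma~\ref{lem:chamber}, match the sheets adjacent to these chambers which are not yet matched, and so on. Since $X_1$ and $X_2$ are trees of spaces, this defines a bijection $f : V_1 \to V_2$.

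\medskip \noindent
Turn $V_i$ into a graph by joining two points if they belong to a common hexagon, or if they are connected by a path of length at most one in a chamber. This graph is connected, and $G_i$ acts on it coboundedly and metrically properly. So it is equivariantly quasi-isometric to $G_i$ and to $X_i$. By the two lemmas, $f$ and $f^{-1}$ send adjacent points to points at uniformly bounded distance. Hence $f$ is a quasi-isometry.
\end{proof}

\begin{remark}
The image of $S$ under a quasi-isometry is a stable hyperbolic plane in $G_1$. So $G_1$ is a torsion-free, relatively hyperbolic counterexample to Question~\ref{q:main}. In contrast with cusped hyperbolic $3$-manifold groups, all its finitely generated subgroups without parabolic elements are free.
\end{remark}

\begin{question}
Is the existence of a one-ended stable subgroup a quasi-isometry invariant among right-angled Coxeter groups? And among groups which are hyperbolic relative to abelian subgroups?
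\end{question}

\end{document}
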